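\documentclass[aps,nofootinbib,pra,amsmath,amssymb,twocolumn]{revtex4-2}
\def\>{\rangle}
\def\<{\langle}
\def\section#1{{\par\medskip\noindent\em #1:--- }}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\HH{{\cal H}}
\def\MM{{\cal M}}

\begin{document}

\title{Quantum stroboscopy with always-on detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum stroboscopy obtains undistorted time distributions by measuring each copy of a system only once. Conventional ``always on'' detectors reproduce its statistics only when their back-action is negligible, and both methods have been assigned a cost proportional to the duration $T$ of the experiment. Here we construct always-on detectors that reproduce the stroboscopic (quantum clock) distribution {\em exactly}, for every state and any known dynamics. They act only in the detection region, and use internal levels to store their own back-action and subtract it from the signal. One version consists of repeated projective measurements, shows no Zeno effect, and has the largest click probability allowed to any exact measurement. The number of copies is set by the largest dwell time instead of $T$. For a free particle in three dimensions it is independent of $T$, and optimal up to a constant even among collective measurements. The internal levels are necessary: for a generic single-mode detector with $n$ levels and $M$ time steps, the gain over stroboscopy is at most $\sqrt{1+4n(M-1)}$.
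\end{abstract}
\maketitle

A detector that waits for a particle also disturbs it. When the waiting consists of frequent projective position measurements, the Zeno effect \cite{zeno} keeps the particle out altogether, even if it is a cannonball \cite{mielnik}. Weak continuous measurements let the particle in \cite{barchielli,caves}, and so do absorbing potentials and detectors coupled to clocks \cite{allcock,aharonov}, but their back-action changes the wavepacket that is being timed. Recent models share this feature. Frolov's detector has arbitrarily good time resolution, but it partially reflects the particle and its statistics depend on the apparatus \cite{frolov}. Pinto Couto {\em et al.} find that the null outcomes reshape the distribution of the first click \cite{firstclick}. Such distortions can be undone in suitable limits by deconvolution \cite{damborenea}, or by an operator normalization that amounts to filtering the initial state \cite{brunetti,hegerfeldt}. Lloyd, Maccone, Martellini and Roncallo avoid them by not waiting at all \cite{strobo} (see also \cite{beau}). Their quantum stroboscopy measures every copy once, at a time chosen in advance, and yields the quantum clock distribution of \cite{arrival}. They find that conventional always-on detectors give the same distribution insofar as their back-action can be neglected, and that both methods use a number of copies proportional to the duration $T$.

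In this paper we remove both the approximation and the factor $T$. We give the detector a quantum memory, namely internal levels that can hold the particle. The particle is still disturbed, possibly strongly, but the memory keeps a coherent copy of the disturbance and the two cancel in the click amplitude. Every click is then an exact sample of the undisturbed distribution. We give a projective and a continuous version of this detector, both coupled to the particle only inside the detection region. The duration $T$ is replaced in the resource count by the largest time $\tau_*$ that any state spends in that region. For a free particle, $\tau_*$ is $O(\sqrt T)$ in one dimension, $O(\ln T)$ in two, and bounded in three. We also prove three converses: no exact measurement clicks more often; when $\tau_*$ is bounded, no estimator needs fewer copies by more than a constant factor; and, for generic single-mode detectors, nothing is gained without a quantum memory.

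Some of the ingredients are well known. The projective detector is a Naimark extension in direct-sum form \cite{peres}, and dilations have long been used to analyze time observables \cite{werner}. What we add is that the extension can be measured in real time and locally. Cancelling back-action with an auxiliary system is the idea of coherent noise cancellation in linear force sensing \cite{tsang,yokotera}, and our continuous detector rests on a Riccati equation of the kind used in passive network synthesis \cite{anderson}.

Outline: we first bound the efficiency of all exact detectors; we then attain the bound with projective measurements and approach it with continuous ones; next we count the copies and the memory levels that are needed; finally we treat other time measurements.

\section{Exact detectors}
We set $\hbar=1$ except in examples. Let $U_t$ be the undisturbed propagator on the Hilbert space $\HH$ (the Hamiltonian may depend on time), let $P\neq0$ project on the detection region, and let $P(t)=U_t^\dag PU_t$. The probing times are $t_m=m\tau$, with $m=0,\cdots,M-1$ and $T=M\tau$, and we write $P_m=P(t_m)$. The stroboscopic and quantum clock distributions are \cite{strobo,arrival}
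\begin{align}
p(t_m)&=\<P_m\>/\<S\>, & S&=\textstyle\sum_mP_m,\label{pdisc}\\
p_{qc}(t)&=\<P(t)\>/\<D\>, & D&=\textstyle\int_0^Tdt\,P(t),\label{pqc}
\end{align}
with averages taken on the initial state. They describe the time at which the particle is found at the detector, not its first passage. Here $D$ is the dwell-time operator \cite{ekstein}, and $\tau_*\equiv\|D\|\le T$ is the largest mean dwell time.

Consider any measurement on one copy that either reports a time $t_m$ (a click), with POVM element $E_m$, or reports nothing. Call it {\em exact} if, for every state, the reported time conditioned on a click has the distribution \eqref{pdisc}. We exclude the trivial case in which \eqref{pdisc} is the same for all states. Then {\em every exact measurement, local or not, has}
\begin{align}
E_m=\lambda P_m,\qquad\lambda\le1/\|S\|,\label{bound}
\end{align}
{\em with a state-independent efficiency $\lambda$.}

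Indeed, with $E=\sum_mE_m$, exactness reads
\begin{align}
\Tr[E_mX]\Tr[SX]=\Tr[EX]\Tr[P_mX]\label{poly}
\end{align}
for positive trace-class $X$. Both sides are quadratic in $X$, so \eqref{poly} extends to differences of such operators. Choose $m$ such that $P_m$ is not proportional to $S$. On the hyperplane $\Tr[SX]=0$, the product of the two linear forms on the right vanishes identically, so one of them does. It is not the second, hence $E=\lambda S$. Now \eqref{poly} gives $E_m=\lambda P_m$ for all $m$, and $E\le1$ gives the bound. The same argument applied to time intervals shows that an exact measurement for \eqref{pqc} has click density $\gamma\<P(t)\>$, with $\gamma\le1/\tau_*$.

Stroboscopy at a uniformly random time is exact, with $\lambda=1/M$ or $\gamma=1/T$. This is far below the bound whenever no state can stay at the detector for most of the experiment.

\section{Single-copy stroboscopy}
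We now show that {\em the bound \eqref{bound} is attained by repeated local projective measurements on the same copy.} The joint state is a pair $(\phi,\mu)\in\HH\oplus\MM$, where $\phi$ is the amplitude for the particle to be free and $\mu$ the amplitude for it to be held in the memory $\MM$. By {\em local} we mean that the detector acts only on $P\HH\oplus\MM$.

Take $\MM$ to be the direct sum of $M$ copies of $P\HH$, and define $V:\HH\to\MM$ by $V\psi=(PU_{t_m}\psi)_m$. Then $V^\dag V=S$, while $G=VV^\dag$ is the block matrix of return amplitudes
\begin{align}
G_{ml}=PU_{t_m}U_{t_l}^\dag P.\label{gram}
\end{align}
Since $\|G\|=\|S\|$, the operator $B=\sqrt{1-\lambda G}$ exists for $\lambda=1/\|S\|$. Let $B_m$ be its $m$th block row, and define $W_m:\HH\oplus\MM\to P\HH$ by
\begin{align}
W_m(\phi,\mu)=\sqrt\lambda\,P\phi+B_m\mu.\label{W}
\end{align}
The procedure is the following.

\smallskip\noindent{\bf 1.}~Prepare the system in $\psi$, with the memory empty. Between measurements the particle evolves freely and the memory is idle.

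\smallskip\noindent{\bf 2.}~At every time $t_m$ measure the projector $Q_m=W_m^\dag W_m$.

\smallskip\noindent{\bf 3.}~At the first positive outcome, report $t_m$ and stop.

\smallskip
By \eqref{W} these measurements are local. To find their statistics, go to the Heisenberg picture, $\tilde W_m=W_m(U_{t_m}\oplus1)$. Then
\begin{align}
\tilde W_m\tilde W_l^\dag=\lambda G_{ml}+(B^2)_{ml}=\delta_{ml}P.\label{orth}
\end{align}
So the $\tilde Q_m=\tilde W_m^\dag\tilde W_m$ are indeed projectors, and they are mutually orthogonal. The null outcomes therefore drop out of the amplitude for a click at $t_m$:
\begin{align}
\tilde W_m\prod_{l<m}(1-\tilde Q_l)(\psi,0)=\tilde W_m(\psi,0)=\sqrt\lambda\,PU_{t_m}\psi.\label{click}
\end{align}
Its squared norm is $\lambda\<P_m\>$, as claimed. Mixed states follow by linearity. Moreover, $W_m$ is isometric on the range of $Q_m$. Applying it after the click leaves the particle in the state $PU_{t_m}\psi$, the one that a single position measurement at $t_m$ would have produced.

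There is no Zeno effect: the click probability is at least $\<S\>/M$, which tends to $\<D\>/T$ for $\tau\to0$. This agrees with \cite{mielnik,barchielli}, because the measurement is projective only on particle and memory together. Its block on the particle alone is $\lambda P$, and $\lambda=O(\tau)$.

\section{Continuous measurements}
We now show that {\em for every $\gamma<1/\tau_*$ there is a local continuous detector, with bounded couplings and a single jump operator, whose click density is exactly $\gamma\<P(t)\>$.} This time the memory is a copy of $\HH$. Choose a number $\theta$ with $\gamma\tau_*<\theta<1$, and define
\begin{align}
F&=\Big[\theta-\gamma\int_t^Tdt'P(t')\Big]^{-1},\nonumber\\
Z&=\sqrt{F-1},\qquad Y=Z+Z^{-1}.\label{FZ}
\end{align}
These time-dependent operators are bounded, since $F\ge1/\theta>1$. In the interaction picture with respect to $U_t\oplus U_t$, the detector Hamiltonian and the jump operator are
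\begin{align}
H_d&=\begin{pmatrix}0&\frac{i\gamma}2P(t)Y\\[2pt]-\frac{i\gamma}2YP(t)&h\end{pmatrix},\label{Hd}\\
L(\phi,\mu)&=\sqrt\gamma\,P(t)(\phi-Z^{-1}\mu),\label{L}
\end{align}
where the self-adjoint operator $h$, given in App.~I, acts on the memory only. The jump takes the particle to an inert ``detected'' sector, and the state obeys
\begin{align}
\dot\rho=-i[H_d,\rho]+L\rho L^\dag-\tfrac12\{L^\dag L,\rho\}.\label{meq}
\end{align}
The free particle enters \eqref{Hd} and \eqref{L} only through $P(t)$, so the detector is local. Removing the memory leaves the conventional absorber $L=\sqrt\gamma P(t)$.

Before the click, the evolution \eqref{meq} has a conserved vector (App.~I):
\begin{align}
\frac d{dt}(\phi-Z^{-1}\mu)=0.\label{cons}
\end{align}
If the memory starts empty, this vector is the initial state $\psi$. Thus $Z^{-1}\mu$ equals the accumulated disturbance $\phi-\psi$, and the jump operator subtracts it. The click density is
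\begin{align}
\|L(\phi,\mu)\|^2=\gamma\|P(t)\psi\|^2=\gamma\<D\>\,p_{qc}(t),\label{rate}
\end{align}
with no weak-coupling approximation.

If the system Hamiltonian $H$ is constant and $\tau_*$ is finite for $T=\infty$, then $\int_t^\infty dt'P(t')=U_t^\dag DU_t$. Every operator above is then the free evolution of its value at $t=0$. In the Schr\"odinger picture the detector is therefore {\em time independent}, and it can simply be left on.

\section{Resource count}
An exact detector uses on average $1/(\gamma\<D\>)$ copies per sample. This is $T/\<D\>$ for stroboscopy, and it is arbitrarily close to $\tau_*/\<D\>$ for \eqref{meq}. The gain is $T/\tau_*$, for every state. For a free particle of mass $m_p$ in $d$ dimensions and a region of volume $\cal V$, let $t_d=m_p{\cal V}^{2/d}/(2\pi\hbar)$. For $T\ge2t_d$ we find (App.~II)
\begin{align}
\tau_*\le\begin{cases}\sqrt{8t_dT}&d=1,\\ 2t_d\,[1+\ln(T/2t_d)]&d=2,\\ 6t_d&d=3.\end{cases}\label{dwell}
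\end{align}
Write $\tau_\infty=\sup_T\tau_*$. Its finiteness is the condition that $P$ be $H$-smooth in the sense of Kato \cite{kato}. For a ball of radius $R$ in three dimensions, $\tau_\infty=4m_pR^2/(\pi\hbar)$. For $^{87}$Rb and $R=1\,\mu$m this is $1.7$~ms, so in a $100$~ms window the detector clicks over fifty times as often as stroboscopy.

One might hope to do better with inexact measurements and data processing, or with stroboscopic times chosen adaptively. To settle this, suppose that $\<D\>\ge s>0$ is promised, and that we want the cumulative distribution of \eqref{pqc} with uniform error at most $\epsilon\le1/5$ and failure probability at most $\delta<1/4$. {\em An exact detector achieves this with any number of copies}
\begin{align}
N\ge\frac{\ln(2/\delta)}{\gamma s\epsilon^2}.\label{upper}
\end{align}
{\em Conversely, let $H$ be constant, $\tau_\infty<\infty$, $s\le0.9\,\tau_\infty$ and $T\ge T_0$, where $T_0$ depends only on $H$ and $P$. Then}
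\begin{align}
N_{\rm any}\ge\frac{\tau_\infty\ln(1/4\delta)}{25\,s\epsilon^2},\qquad
N_{\rm str}\ge\frac{T\ln(1/4\delta)}{75\,s\epsilon^2}.\label{lower}
\end{align}
{\em The first bound holds for every procedure, including collective measurements on all copies. The second holds for every procedure that measures $P$ once per copy, at adaptively chosen times.} The proofs are in App.~III. For $\delta\le1/8$, say, \eqref{upper} matches the first bound up to a constant when $\gamma$ is close to $1/\tau_*$, and the second when $\gamma=1/T$. So stroboscopy cannot avoid the factor $T$, while our detector is optimal.

\section{Memory}
We now show that the gain requires a quantum memory. Let $P=|0\>\<0|$ describe one lattice site or one localized mode, as in the counting model of \cite{strobo}. Assume that $\dim\HH>M$ and that the dynamics is {\em generic}, meaning that every square submatrix of \eqref{gram} is invertible. For all but countably many $\tau$, this holds for nearest-neighbor hopping on $\mathbb Z^d$ and for a Gaussian mode of a free particle (App.~IV).

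We allow the detector $n$ memory levels, $\MM=\mathbb C^n$, and unlimited classical memory. At each step it applies an instrument with countably many outcomes, chosen on the basis of the earlier ones. Locality means that each Kraus operator is the direct sum of a multiple of the identity on $(1-P)\HH$ and an arbitrary matrix on $P\HH\oplus\MM$. (Absorption is an outcome for which that multiple is zero.) The reported time can be any function of the whole record. {\em Every exact detector of this kind has}
\begin{align}
\lambda\le\frac{\sqrt{1+4n(M-1)}}M.\label{mem}
\end{align}
The idea of the proof (App.~IV) is that the detector must disturb the particle in order to be able to click. Each disturbance then occupies a memory level for a while, because it has to be subtracted from the later clicks.

For $n=0$, Eq.~\eqref{mem} gives $\lambda\le1/M$. Without quantum memory, then, stroboscopy is optimal: no choice of measurement strength, local feedback or relabeling of outcomes improves on it. At the other end, consider a Gaussian mode in three dimensions at fixed $\tau$. Its return amplitude decays as $|t|^{-3/2}$, so $\|S\|=\|G\|$ stays bounded as $M$ grows. To keep $\lambda$ constant, \eqref{mem} requires $n\ge(\lambda^2M^2-1)/[4(M-1)]$, which is linear in $M$. The detector \eqref{W} has $n=M$, so its size is optimal up to a factor that does not depend on $M$.

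\section{General time measurements}
Nothing in the constructions requires $P$ to be a position projector. Consider the time at which a Rabi-driven atom is excited, for which conventional always-on detectors were found to fail in \cite{strobo}. With Rabi frequency $\Omega$, integrating the rotating projector gives $\tau_*=T/2+|\sin(\Omega T/2)|/\Omega$. Over a whole number of periods, $D=T/2$ is a multiple of the identity. The detector \eqref{meq} has just two memory levels and couples only to the excited state. It clicks with probability $\gamma T/2$, arbitrarily close to one, on every initial state. For an initially excited atom the click time has the undistorted density $(2/T)\cos^2(\Omega t/2)$.

More generally, take any positive operators $E_m=P_mE_mP_m$ with $\sum_mE_m\le1$. Replace the $m$th component of $\sqrt\lambda V$ by $U_{t_m}\sqrt{E_m}$, and $\sqrt\lambda P$ in \eqref{W} by $U_{t_m}\sqrt{E_m}U_{t_m}^\dag$. Equations \eqref{orth} and \eqref{click} are derived as before, and the click probabilities become $\<E_m\>$. So every time POVM whose elements are supported at the detector at the reported time can be measured locally: normalization is the only constraint.

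\section{Conclusions}
We have shown that an always-on local detector can sample the stroboscopic and quantum clock distributions exactly, at the highest efficiency that quantum mechanics allows. Its cost is governed by the largest dwell time instead of the duration of the experiment, and the advantage comes from its quantum memory.

The method has limits. Unlike stroboscopy, it must be tuned to the dynamics, through the return amplitudes \eqref{gram} or the operator \eqref{FZ}. For an extended region, it needs coherent control over the whole region. The efficiency is fixed by the states that linger longest, so fast particles are often missed and a real cannonball gains nothing on practical time scales. By \eqref{bound}, this last limit applies to every measurement that is exact for all states. We do not know whether \eqref{mem} is tight for $1\le n\ll M$.

\vspace{1em}
\begin{center}{\bf Appendix}\end{center}

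\section{I. Derivation of Eq.~\eqref{cons}}
In this appendix $P$ stands for $P(t)$, which is strongly continuous. Both $Z$ and $Z^{-1}$ are functions of $\int_t^Tdt'P(t')$ that are analytic near $[0,\tau_*]$. By the Cauchy integral formula they have strongly continuous, uniformly bounded derivatives. From \eqref{FZ},
\begin{align}
Z\dot Z+\dot ZZ=\dot F=-\gamma FPF.\label{ric}
\end{align}
The memory Hamiltonian is defined by
\begin{align}
-ih=\dot ZZ^{-1}+\tfrac\gamma2\big(ZPZ&+2ZPZ^{-1}\nonumber\\&+Z^{-1}PZ^{-1}\big).\label{h}
\end{align}
Adding the adjoint of the right-hand side to it gives $Z^{-1}\dot FZ^{-1}+\gamma YPY$. This vanishes by \eqref{ric}, because $Z^{-1}F=FZ^{-1}=Y$. Hence $h$ and $H_d$ are bounded and self-adjoint.

Before the click, the unnormalized state evolves with the bounded generator $-iH_d-\frac12L^\dag L$, where
\begin{align}
L^\dag L=\gamma\begin{pmatrix}P&-PZ^{-1}\\-Z^{-1}P&Z^{-1}PZ^{-1}\end{pmatrix}.
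\end{align}
Substituting \eqref{Hd} and \eqref{h}, we obtain
\begin{align}
\dot\phi&=-\tfrac\gamma2P\big[\phi-(Z+2Z^{-1})\mu\big],\\
\dot\mu&=\dot ZZ^{-1}\mu-\tfrac\gamma2ZP\big[\phi-(Z+2Z^{-1})\mu\big].
\end{align}
Thus $\dot\mu=\dot ZZ^{-1}\mu+Z\dot\phi$, namely $d(Z^{-1}\mu)/dt=\dot\phi$, which proves \eqref{cons}.

\section{II. Dwell times}
The estimates in this appendix use standard tools from the theory of smoothing inequalities \cite{kato,bez}. As for $S$ and $G$, the norm of $D$ equals that of the integral operator on $L^2([0,T];P\HH)$ with kernel $PU_{t-t'}P$. The free propagator has constant modulus $(m_p/2\pi\hbar|t|)^{d/2}$, so the Hilbert--Schmidt norm of $PU_tP$ is $(t_d/|t|)^{d/2}$. Its operator norm is also at most one. The Schur test gives
\begin{align}
\tau_*\le2\int_0^{T/2}dt\,\min\{1,(t_d/t)^{d/2}\},
\end{align}
and \eqref{dwell} follows.

By time translation, $\tau_\infty$ is the norm of $\int_{-\infty}^\infty dt\,P(t)$. For a ball, this operator is diagonal in the wavenumber $k$ and in the angular momentum $\ell$. By Plancherel's theorem it is multiplication by
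\begin{align}
\frac{4m_pR^2}\hbar\frac{I_\ell(x)}{x^2},\qquad I_\ell(x)=\int_0^xdz\,z^2j_\ell(z)^2,
\end{align}
with $x=kR$ and $j_\ell$ the spherical Bessel functions. Their recurrences give $I_\ell-I_{\ell+2}=(2\ell+3)\,x\,j_{\ell+1}(x)^2\ge0$, so we only need
\begin{align}
I_0=\tfrac x2-\tfrac{\sin2x}4,\qquad I_1=\tfrac x2+\tfrac{\sin2x}4-\tfrac{\sin^2x}x.
\end{align}
For $x\ge2$, both $I_\ell/x^2$ are at most $5/16<1/\pi$. For $x\le2$, the bound $|j_1(z)|\le z/3$ gives $I_1/x^2\le8/45$. Finally, $(I_0/x^2)'=\cos x\,(\sin x-x\cos x)/x^3$ changes sign in $(0,2]$ only at $x=\pi/2$, where $I_0/x^2=1/\pi$. Hence $\tau_\infty=4m_pR^2/(\pi\hbar)$.

\section{III. Derivation of Eqs.~\eqref{upper} and \eqref{lower}}
The empirical distribution function of $k$ independent samples has uniform error larger than $\epsilon$ with probability at most $2e^{-2k\epsilon^2}$ \cite{massart}. The number $k$ of clicks is binomial, with success probability $\gamma\<D\>\ge\gamma s$. Averaging over $k$ and using $1-e^{-2\epsilon^2}\ge\epsilon^2$, the failure probability is at most $2e^{-N\gamma s\epsilon^2}$. This gives \eqref{upper}.

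For \eqref{lower} we use the two-point method \cite{tsybakov}. Choose a state $\chi$ and a time $t_*$ such that $f(t)=\<\chi|P(t)|\chi\>$ has integral at least $0.9\,\tau_\infty$ over $[-t_*,t_*]$. Its integral over the whole line is at most $\tau_\infty$. Set $T_0=8\max\{t_*,\tau_\infty\}$.

The state $e^{iHb}\chi$ has signal $f(t-b)$. Let $\rho_1$ and $\rho_2$ be the uniform mixtures of these states over $b\in[T/8,3T/8]$ and $b\in[5T/8,7T/8]$. Their signals satisfy
\begin{align}
f_1(t),\,f_2(t)\le4\tau_\infty/T\le1/2.\label{flat}
\end{align}
Let $\rho_0$ be one such state with $b$ very large, so that its dwell time in $[0,T]$ is as small as we like. With $q=s/(0.9\,\tau_\infty)$ and $\eta=3\epsilon$, define
\begin{align}
\rho_\pm=(1-q)\rho_0+\tfrac q2\big[(1\pm\eta)\rho_1+(1\mp\eta)\rho_2\big].
\end{align}
Both states have $\<D\>\ge s$.

Let $x_i$ and $y_i$ be the integrals of $f_i/\tau_\infty$ over the first and second half of $[0,T]$. Then $x_1,y_2\ge0.9$ and $x_i+y_i\le1$. Put $\bar x=(x_1+x_2)/2$, $\bar y=(y_1+y_2)/2$, $\alpha=(x_1-x_2)/2\ge0.4$ and $\beta=(y_2-y_1)/2\ge0.4$. Without the $\rho_0$ term, the cumulative distributions of $\rho_\pm$ at $T/2$ are
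\begin{align}
\frac{\bar x\pm\eta\alpha}{\bar x+\bar y\pm\eta(\alpha-\beta)}.
\end{align}
The denominators are at most one, so the two values differ by at least $2\eta(\alpha\bar y+\beta\bar x)\ge0.72\,\eta>2\epsilon$. This remains true with the $\rho_0$ term, if its $b$ is large enough.

A successful estimator therefore tells $\rho_+$ from $\rho_-$, with both error probabilities at most $\delta$. The overlap $\sum\sqrt{p_+p_-}$ of two distributions cannot decrease under processing, so the overlap of the data is at most $2\sqrt\delta$. We show below that it is at least $(1-z)^N$, for some $z\le0.36$. Since $-\ln(1-z)\le5z/4$ in this range,
\begin{align}
N\ge2\ln(1/4\delta)/(5z).\label{twopoint}
\end{align}

The outcome of any collective measurement can be generated from the $N$ classical labels that say whether each copy is $\rho_0$, $\rho_1$ or $\rho_2$. The overlap per label is $1-q+q\sqrt{1-\eta^2}\ge1-q\eta^2$. So we can take $z=q\eta^2=10s\epsilon^2/\tau_\infty$, which gives the first bound.

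A measurement of $P$ at time $t$ has success probabilities $\bar p\pm\zeta$, where $\zeta=q\eta(f_1-f_2)/2$. Here $\bar p\ge q(f_1+f_2)/2$, and $1-\bar p\ge q/2$ by \eqref{flat}. The overlap is at least $1-\zeta^2/\bar p-\zeta^2/(1-\bar p)$, and
\begin{align}
\frac{\zeta^2}{\bar p}+\frac{\zeta^2}{1-\bar p}\le\tfrac34q\eta^2|f_1-f_2|\le\frac{30s\epsilon^2}T.
\end{align}
This holds for every $t$. Summing over the outcomes from the last to the first shows that $z=30s\epsilon^2/T$ is valid also for adaptive choices of the times. Then \eqref{twopoint} gives the second bound.

\section{IV. Derivation of Eq.~\eqref{mem}}
We work in the interaction picture, where $P_m=|v_m\>\<v_m|$ and $G_{ml}=\<v_m|v_l\>$. Since $G$ is invertible, there are vectors $\psi_i$ with $\<v_m|\psi_i\>=\delta_{mi}$. Since $\dim\HH>M$, some $\psi_\perp\neq0$ is orthogonal to all the $v_m$.

We can assume one Kraus operator per outcome, because the detector may ignore part of its record. Outcome $a$ of step $m$ acts as a number $c_a$ on the vectors of $\HH$ orthogonal to $v_m$, and as a matrix $A_a$ on $\mathbb Cv_m\oplus\MM$. Completeness reads $\sum_a|c_a|^2=1$ and $\sum_aA_a^\dag A_a=1$. For a record $r$ of the steps $0,\cdots,j-1$, let $K_r$ be the product of its Kraus operators and $c_r$ the product of its numbers. Call $r$ {\em live} if $c_r\neq0$. The weights $|c_r|^2$ form a probability distribution on complete records, denoted by Pr. Let ${\cal F}_r$ be the set of indices $m$ that continuations of $r$ report with nonzero probability, for some input. It can only shrink as $r$ is extended.

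\smallskip\noindent{\bf 1.}~{\em Continuations of a live record.} Let $r$ be live, and let $K'$ be the product of the Kraus operators of the steps $j,\cdots,M-1$ in a continuation that reports $m$. Since $E_m=\lambda P_m$, we have $K'K_r=|w\>\<v_m|$ on $\HH$, for some vector $w$. Expanding the product shows that $K'=c+\sum_{i\ge j}|w_i\>\<v_i|$ on $\HH$, for some number $c$ and vectors $w_i$. Now $K_r$ acts as $c_r$ on $\psi_\perp$ and on the $\psi_i$ with $i\ge j$. Evaluating $K'K_r$ on these vectors gives $c=0$ and $c_rw_i=\delta_{im}w$. Hence
\begin{align}
K'\big|_\HH=\begin{cases}|w\>\<v_m|/c_r&m\ge j,\\0&m<j.\end{cases}\label{cont}
\end{align}

\noindent{\bf 2.}~{\em Clicks need useful steps.} Call step $m$ of a record {\em active} if its outcome has $\<v_m|A_a|v_m\>\neq c_a$. Call it {\em useful} if, in addition, $m\in{\cal F}_r$, where $r$ is the record before that step.

Feed the detector the unnormalized vector $\psi_m$. The reports of $m$ then have total weight $\lambda$. Before step $m$ the state is $c_r\psi_m$, so only live records $r$ with $m\in{\cal F}_r$ contribute. After the outcome $a$ the state is $c_r[c_a(\psi_m-v_m)+A_av_m]$. If $c_a=0$, it contributes at most $|c_r|^2\|A_av_m\|^2$. If $c_a\neq0$, by \eqref{cont} with $j=m+1$ only its memory component contributes, and this has squared norm
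\begin{align}
|c_r|^2\big(\|A_av_m\|^2-|\<v_m|A_a|v_m\>|^2\big).
\end{align}
We have $\sum_a\|A_av_m\|^2=1$, and each inactive outcome subtracts $|c_a|^2$ from this sum. So $r$ contributes at most $|c_r|^2\sum_{a\ \rm active}|c_a|^2$. Summing over $r$,
\begin{align}
\lambda\le\Pr[\mbox{step $m$ is useful}].\label{useful}
\end{align}

\noindent{\bf 3.}~{\em Useful steps occupy the memory.} Fix a live complete record, and let $r$ be its first $j$ outcomes. Say that step $i<j$ is {\em held at $j$} if it is active and at least $j-i$ useful steps have index $\ge j$. In that case, take any $\psi$ orthogonal to $v_0,\cdots,v_{i-1}$ but not to $v_i$. Then
\begin{align}
K_r\psi=(c_r\psi+\xi,\mu),\qquad\xi=\sum_{l=i}^{j-1}\xi_lv_l.
\end{align}
Here $\xi_i\neq0$, because it is the product of $\<v_i|\psi\>$, of $\<v_i|A_a|v_i\>-c_a$, and of the nonzero numbers $c$ of the other steps.

We claim that $\mu\neq0$. Suppose that $\mu=0$, and take a useful step $m\ge j$. It belongs to ${\cal F}_r$, so \eqref{cont} applies with $w\neq0$. Comparing $K'K_r\psi=w\<v_m|\psi\>$ with \eqref{cont} gives $\<v_m|\xi\>=\sum_lG_{ml}\xi_l=0$. This holds for $j-i$ values of $m$. The corresponding square submatrix of $G$ is invertible, so all the $\xi_l$ vanish, a contradiction.

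Any nontrivial combination of the $\psi_i$ with $i$ held at $j$ is a vector of the above type, for its smallest index $i$. The map $\psi\mapsto\mu$ is thus injective on their span, and at most $n$ steps are held at each $j$.

\smallskip\noindent{\bf 4.}~{\em Counting.} Suppose that the record has $u$ useful steps. If the useful step $i$ is followed by $b$ others, at least $b-(j-i-1)$ of them have index $\ge j$. So $i$ is held at $j$ whenever $1\le j-i\le(b+1)/2$, and all these $j$ lie in $\{1,\cdots,M-1\}$. Counting the pairs $(i,j)$ gives
\begin{align}
n(M-1)\ge\sum_{b=0}^{u-1}\Big\lfloor\frac{b+1}2\Big\rfloor=\Big\lfloor\frac{u^2}4\Big\rfloor\ge\frac{u^2-1}4.
\end{align}
Summing \eqref{useful} over $m$ shows that $M\lambda$ is at most the average of $u$, which proves \eqref{mem}.

\smallskip\noindent{\bf 5.}~{\em Generic dynamics.} Let $H$ be constant. Suppose that the energy distribution $\nu$ of $|0\>$ has infinite support, and that $\int d\nu(\omega)\,e^{\kappa|\omega|}<\infty$ for some $\kappa>0$. Both examples in the main text satisfy this. Then $G_{ml}=\int d\nu(\omega)\,e^{-i\omega(m-l)\tau}$ is real analytic in $\tau$. Expanding the determinant, the minor with rows $m_1,\cdots,m_k$ and columns $l_1,\cdots,l_k$ equals (Andr\'eief's identity)
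\begin{align}
\frac1{k!}\int\prod_{c=1}^kd\nu(\omega_c)\,\det[e^{-i\omega_cm_a\tau}]\det[e^{i\omega_cl_b\tau}].
\end{align}
Its leading Taylor term at $\tau=0$ is a positive constant times
\begin{align}
\tau^{k(k-1)}\Delta(m)\Delta(l)\int\prod_cd\nu(\omega_c)\,\Delta(\omega)^2,
\end{align}
with $\Delta$ the Vandermonde determinant. This is nonzero, because $\nu$ has infinite support. Each minor therefore has only isolated zeros. There are countably many minors, so for all but countably many $\tau$ the dynamics is generic for every $M$.

\end{document}
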